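# Hypergeometric sum/integral transformations for Cartan matrices of finite and affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $A_n\leftrightarrow A_m$ transformation of Kels and Yamazaki is the case $A^{(1)}_{r-1}$ of a transformation valid for every Cartan matrix of finite or affine type. More generally, it holds for every finite translation quiver of spectral radius at most $2$. In finite type it relates two infinite series of integrals and needs no continuous balancing condition. The bound $2$ is sharp, since beyond it the series diverge. We also prove a refinement, in terms of supergroup integrals, that holds for translation quivers of any spectral radius.

## 1 Introduction

Rains [14] extended Spiridonov's elliptic beta integral [16] to a transformation between integrals of types $A_n$ and $A_m$. Dolan and Osborn [5] recognised it as Seiberg duality for the superconformal index. When $S^3$ is replaced by a lens space [1], the integrals acquire a sum over holonomies in $\mathbb Z_r$. Evaluations of such sum/integrals were found by Kels [9] and Spiridonov [17], and the general type $A$ transformation is Theorem 3.1 of Kels and Yamazaki [10]. Recent work treats orthogonal gauge groups on the same lens spaces [11], and a rank one beta integral for a different action of $\mathbb Z_r$ [4].

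The lens elliptic gamma function can be built from the inverse of a deformed Cartan matrix of the cycle with $r$ vertices. Such matrices exist for any graph [12], so one can ask for which graphs the transformation survives. We answer this for valued translation quivers, in the spirit of Riedtmann [15]. This class contains all indecomposable symmetrisable Cartan matrices and the McKay quivers of all finite subgroups of $\mathrm U(2)$. The answer depends on the spectral radius $\rho$ of the quiver.

- If $\rho<2$ (finite type), the transformation holds with no continuous balancing condition.
- If $\rho=2$ (affine type), it holds under one balancing condition. The cycle gives the theorem of [10].
- If $\rho>2$, the series diverges in general, but a coefficientwise form of the transformation remains true.

To our knowledge, no transformation of this kind was known outside the elliptic setting. We treat only the type $A$ theorem of [10], and not its $BC_n$ companion.

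The proof does not use the transformations of [10, 14]. It starts from Murthy's idea [13] of applying a Gaussian transform to the Geronimo–Case–Borodin–Okounkov formula [8, 2]. The terms of the resulting expansion were related to supergroup integrals by Eniceicu [6] and Budzik [3]. We prove the convergent version of this expansion that we need. The main observation is that, for our integrals, each term is an integral of theta functions with a single nome, and the transformation becomes a shift of contours that crosses no pole.

Section 2 contains the definitions. Section 3 states the theorems, lists special cases and gives the proofs. Section 4 specialises the result to quotients of $S^3$.

## 2 Definitions

### 2.1 Translation quivers

A *translation quiver* is a finite connected quiver with vertex set $I$, with loops and multiple arrows allowed, together with:

- a permutation $g$ of $I$;
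- a permutation $e\mapsto\bar e$ of the arrows, taking each arrow $j\to i$ to an arrow $i\to gj$;
- positive integer degrees $d_i=d_{gi}$ and $d_e=d_{\bar e}$, with $d_e$ divisible by the degrees of both ends of $e$.

We regard $g$ as a permutation matrix and put
$$M_{ij}=\sum_{e:j\to i}\frac{d_e}{d_i},\qquad C=1-M+g,\qquad (\nu,\nu')=\sum_id_i\nu_i\nu'_i,\qquad \operatorname{ht}\nu=\sum_i\nu_i .$$
For $\nu\in\mathbb R^I$ we write $\|\nu\|^2=(\nu,\nu)$. The map $e\mapsto\bar e$ shows that $gM=Mg$ and $(C\nu,\nu')=(g\nu,C\nu')$.

Every arrow lies on an oriented cycle $e,\bar e,\bar{\bar e},\dots$, so $M$ is irreducible. Let $\rho$ be its spectral radius and $\delta=g\delta$ a positive Perron–Frobenius eigenvector. If $\rho=2$, we take $\delta$ primitive in $\mathbb Z^I$.

Every indecomposable symmetrisable Cartan matrix arises in this way. Take $g=1$, choose $d_i$ with $d_iC_{ij}$ symmetric, and draw one arrow $j\to i$ of degree $-d_iC_{ij}$ whenever $C_{ij}<0$. Finite and affine type correspond to $\rho<2$ and $\rho=2$.

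We fix nomes $h$ and $\mu_e$ with
$$0<|h|<1,\qquad |\mu_e|<1,\qquad \mu_e\mu_{\bar e}=h .$$
Only when $\rho>2$ do we assume in addition that $|\mu_e|<1/\rho$.

### 2.2 Gamma and theta functions

A *point* $[x,i]$ consists of a vertex $i$ and a number $x\in\mathbb C^*$, taken modulo $d_i$-th roots of unity. An *alphabet* is an integer combination of points. It is *positive* if no coefficient is negative. The vector $\dim X\in\mathbb Z^I$ counts the points at each vertex, and $X^\beta=\prod x^{d_i\beta_i}$ for $\beta\in\mathbb Z^I$. A vector $\nu\in\mathbb Z^I$ also denotes the alphabet $\sum\nu_i[1,i]$.

Define commuting operators on alphabets by
$$\mathcal H[x,i]=[hx,gi],\qquad \mathcal M[x,j]=\sum_{e:j\to i}\sum_\zeta[\zeta\mu_ex,i],\qquad \mathcal C=1-\mathcal M+\mathcal H,$$
where $\zeta$ runs over the $d_e$-th roots of unity modulo the $d_i$-th roots. Then $\dim\mathcal CX=C\dim X$.

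For $n\ne0$, the *power sum* $X_n$ is the vector with entries $\sqrt{d_i}\sum_{[x,i]\in X}x^n$, indexed by the $i$ with $d_i\mid n$. These vectors carry the standard Hermitian norm. Our operators act on them by the matrices
$$\mathcal H_n=h^ng,\qquad(\mathcal M_n)_{ij}=\sum_{e:j\to i,\ d_e\mid n}\frac{d_e\,\mu_e^n}{\sqrt{d_id_j}},\qquad \mathcal C_n=1-\mathcal M_n+\mathcal H_n .$$

**Lemma 2.1.** (i) *If $a_e>0$ and $a_e+a_{\bar e}\le a$ for all $e$, then for $v\in\mathbb R^I$*
$$\sum_{e:j\to i}d_ea_ev_iv_j\le\tfrac12\rho\,a\,\|v\|^2,$$
*with equality only if $v\in\mathbb R\delta$.*

(ii) *For $n\ge1$ the matrix $\mathcal C_n$ is invertible, and $\kappa_n=(1-\mathcal H_n)\mathcal C_n^{-1}$ has positive definite Hermitian part.*

*Proof.* (i) Use $2v_iv_j\le v_i^2\delta_j/\delta_i+v_j^2\delta_i/\delta_j$, and pair each arrow $e$ entering $i$ with the arrow $\bar e$ leaving $i$. The resulting coefficient of $v_i^2$ is $\sum_{e:j\to i}d_e(a_e+a_{\bar e})\delta_j/2\delta_i\le\rho ad_i/2$. Equality forces $v_i/\delta_i=v_j/\delta_j$ along every arrow.

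(ii) For a complex vector $w\neq0$,
$$\operatorname{Re}\,w^\dagger(1-\mathcal H_n)^\dagger\mathcal C_nw=(1-|h|^{2n})\|w\|^2-\operatorname{Re}\,w^\dagger(\mathcal M_n-\mathcal M_n^\dagger\mathcal H_n)w .$$
The last matrix is $\mathcal M_n$ with $\mu_e^n$ replaced by $\mu_e^n(1-|\mu_{\bar e}|^{2n})$. Apply (i) with $a_e$ the modulus of this number and $v_i=|w_i|/\sqrt{d_i}$, extended by zero. Here
$$a_e+a_{\bar e}=(|\mu_e|^n+|\mu_{\bar e}|^n)(1-|h|^n),$$
and our assumptions give $\frac\rho2(|\mu_e|^n+|\mu_{\bar e}|^n)<1+|h|^n$. So the real part above is positive, which proves both claims. ∎

For a sequence of matrices $K=(K_n)$ write
$$(X|K|Y)=\exp\sum_{n\ge1}\frac1nX_{-n}^{\mathsf T}K_nY_n .$$
The *gamma function* of the quiver is
$$\gamma(X,Y)=\frac{(X|\mathcal C^{-1}|Y)}{(Y|\mathcal H\mathcal C^{-1}|X)} .\tag{2.1}$$
The series converge when $|h|<|y/x|<1$ for all points $x$ of $X$ and $y$ of $Y$.

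Let $R(X,Y)=\prod\bigl(1-(y/x)^{d_i}\bigr)$, over pairs of points at a common vertex $i$, so that $R(X,Y)=(X|1|Y)^{-1}$. Put
$$\langle X,Y\rangle=\frac{R(X,Y)}{R(Y,X)}=\prod\bigl(-(y/x)^{d_i}\bigr),\qquad\theta(X,Y)=\prod_{a\ge0}R(X,\mathcal H^aY)R(Y,\mathcal H^{a+1}X).$$
These functions are multiplicative in each argument, and are unchanged when $\mathcal H$ acts on both. We have
$$R(\mathcal M[x,j],[y,i])=\prod_{e:j\to i}\bigl(1-(y/\mu_ex)^{d_e}\bigr)=R(\mathcal H[x,j],\mathcal M[y,i]).$$
Hence $R(\mathcal CX,Y)=R(\mathcal HX,\mathcal CY)$, and the definitions give
$$\begin{gathered}\theta(X,Y)=\theta(Y,\mathcal HX)=\langle X,Y\rangle\,\theta(Y,X),\\ \theta(X,\mathcal CY)=\theta(Y,\mathcal CX),\qquad\langle\mathcal CX,Y\rangle=\langle\mathcal HX,\mathcal CY\rangle .\end{gathered}\tag{2.2}$$
For integer vectors define
$$Q(\nu,\nu')=\langle\mathcal C\nu,\nu'\rangle=\prod_i(-1)^{\nu_i\nu_i'}(-h^{-d_i})^{\nu_i\nu'_{gi}}\prod_{e:j\to i}(-\mu_e^{d_e})^{\nu_j\nu'_i}.$$
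The last identity in (2.2) gives
$$Q(\nu,\nu')\,Q(\nu',g\nu)=h^{-(g\nu,C\nu')}.\tag{2.3}$$

Finally, let $X,Y$ be positive alphabets of dimensions $\ell,m$, and let $\Delta(X)$ be $R(X,X)$ with its diagonal factors omitted. With $\ell!=\prod\ell_i!$, set
$$\int_{\ell|m}f(E)=\frac1{\ell!\,m!}\oint\frac{\Delta(X)\Delta(Y)}{R(X,Y)R(Y,X)}\,f(X-Y)\prod\frac{dx}{2\pi ix}\prod\frac{dy}{2\pi iy}.$$
All the $x$ run over one circle centred at $0$, and all the $y$ over a slightly smaller one. The integral is $0$ if $\ell$ or $m$ has a negative entry. For $m=0$ it is the Haar integral over $\prod_i\mathrm U(\ell_i)$. In general it is the eigenvalue integral for $\prod_i\mathrm U(\ell_i|m_i)$.

## 3 The type $A$ transformation

### 3.1 Main theorem

Let $T,S$ be nonzero positive alphabets with
$$|h|<|s/t|<1\qquad\text{for all points $t$ of $T$ and $s$ of $S$.}\tag{3.1}$$
With contours in the annulus $\max|s|<|x|<\min|t|$, define
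$$J^\beta_{\ell|m}(T,S)=\int_{\ell|m}E^\beta\,\gamma(T,E)\,\gamma(E,S)\,(E|1-\kappa|E),\qquad J_N^\beta=J^\beta_{N|0}.$$
Put $\lambda_i=([1,i]\,|1-\kappa|\,[1,i])$, and let $x_a$ denote the points of $X$. Then $J_N^\beta$ has the familiar form
$$J_N^\beta(T,S)=\frac{\prod_i\lambda_i^{N_i}}{N!}\oint X^\beta\,\frac{\gamma(T,X)\gamma(X,S)}{\prod_{a\ne b}\gamma(x_a,x_b)}\prod_a\frac{dx_a}{2\pi ix_a}.$$

Fix $N,\beta\in\mathbb Z^I$ satisfying the discrete balancing condition
$$C\beta-(1-g)N=g\dim T-\dim S .\tag{3.2}$$
Put $\tilde N=\dim S-N$. For $\nu\in\mathbb Z^I$ put $N_\nu=N+C\nu$, $\beta_\nu=\beta+(1-g)\nu$, and define the monomial weight
$$c(\nu)=\langle N_\nu,\beta_\nu\rangle\,h^{-(\tilde N,g\nu)}\langle T,\nu\rangle\langle g\nu,S\rangle\,Q(\nu,\beta-g\nu).\tag{3.3}$$

The *dual data* are $(S,\mathcal HT;\tilde N,-\beta)$. They again satisfy (3.1) and (3.2), and quantities formed from them carry a tilde. Since $\langle g\nu,\mathcal HT\rangle=h^{(\dim T,\nu)}\langle\nu,T\rangle$,
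$$\tilde c(\nu)=\langle\tilde N_\nu,\tilde\beta_\nu\rangle\,h^{(\tilde N,g\nu)}\langle S,\nu\rangle\langle\nu,T\rangle\,Q(\nu,-\beta-g\nu).\tag{3.4}$$

If $\rho\neq2$, let $\mathcal L=\mathbb Z^I$. If $\rho=2$, let $\mathcal L=\mathbb Z^I/\mathbb Z\delta$ and $\Lambda=c(\delta)/c(0)$. In that case (2.3) gives $c(\nu+\delta)=\Lambda c(\nu)$ and $\tilde\Lambda=\Lambda^{-1}$, and the continuous balancing condition is $\Lambda=1$. The sum/integral of the quiver is
$$\mathcal I(T,S;N,\beta)=\sum_{\nu\in\mathcal L}c(\nu)\,J^{\beta_\nu}_{N_\nu}(T,S).\tag{3.5}$$

**Theorem 3.1.** *Suppose that $\rho<2$, or that $\rho=2$ and $\Lambda=1$. Then (3.5) converges absolutely, and*
$$\mathcal I(T,S;N,\beta)=\gamma(T,S)\,\langle\beta,S\rangle\;\mathcal I(S,\mathcal HT;\dim S-N,-\beta).\tag{3.6}$$
*The bound on $\rho$ is sharp: if $\rho>2$ and $\beta=0$, the terms of (3.5) are unbounded.*

For an affine Cartan matrix both sums in (3.6) are finite, because $N_\nu$ determines $\nu\in\mathcal L$ and $(\delta,N_\nu)$ is constant.

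To cover the remaining cases, introduce for $u\in\mathbb C^I$, in multi-index notation,
$$P_\nu(u)=\sum_{k\ge0}(1-u)^k\,J^{\beta_\nu}_{N_\nu+k|k}(T,S),\qquad\text{so that}\quad P_\nu(1)=J_{N_\nu}^{\beta_\nu}(T,S).$$
A scalar argument $u$ stands for $(u,\dots,u)$, and $[u^m]$ extracts a Taylor coefficient at $0$.

**Theorem 3.2.** *For every translation quiver, $P_\nu$ is entire, and for all $\nu,\nu'\in\mathbb Z^I$*
$$c(\nu)\,[u^{\beta-g\nu-\nu'}]P_\nu=\gamma(T,S)\langle\beta,S\rangle\;\tilde c(\nu')\,[u^{-g\nu-g\nu'}]\tilde P_{\nu'}.\tag{3.7}$$
*Suppose also that $\rho\le2$. Let $u,\xi\in\mathbb C^*$, with $\xi^{\operatorname{ht}\delta}=\Lambda$ if $\rho=2$. Then, with absolute convergence,*
$$\sum_{\nu\in\mathcal L}\xi^{-\operatorname{ht}\nu}c(\nu)P_\nu(u)=\gamma(T,S)\langle\beta,S\rangle\,u^{\operatorname{ht}\beta}\sum_{\nu\in\mathcal L}\xi^{\operatorname{ht}\nu}\,\tilde c(\nu)\tilde P_\nu(\xi u).\tag{3.8}$$

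Formula (3.8) holds for every value of $\Lambda$, and reduces to (3.6) when $\xi=u=1$.

### 3.2 Corollaries

We first recover the theorem of Kels and Yamazaki. Write $\mathbf e(z)=e^{2\pi iz}$, $p=\mathbf e(\sigma)$, $q=\mathbf e(\tau)$, $\eta=(\sigma+\tau)/2$ and $\omega=(\sigma-\tau-1)/2$. For $0\le y<r$, the lens elliptic gamma function of [10] is
$$\Gamma(z,y)=\mathbf e\bigl(U_y(z-\eta)+V_y\omega\bigr)\frac{\prod_{a-b\equiv-y}(1-p^{a+1}q^{b+1}\mathbf e(-z))}{\prod_{a-b\equiv y}(1-p^aq^b\mathbf e(z))}.\tag{3.9}$$
Here $a,b\ge0$, congruences are modulo $r$, $U_y=y(y-r)/2r$ and $V_y=y(y-r)(2y-r)/6r$. These functions are extended $r$-periodically in $y$.

Let $\lambda=(p^r;p^r)_\infty(q^r;q^r)_\infty$. With $0\le i,k\le n$ and $0\le j\le m+n+1$, put
$$I_n(Z,Y|t,a;s,b)=\frac{\lambda^n}{(n+1)!}\sum_{\sum y_i\equiv Y}\int_{\sum z_i=Z}\frac{\prod_{i,j}\Gamma(t_j+z_i,a_j+y_i)\Gamma(s_j-z_i,b_j-y_i)}{\prod_{i\ne k}\Gamma(z_i-z_k,y_i-y_k)}\,d^nz .$$

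**Corollary 3.3** ([10, Theorem 3.1]). *If $\sum(t_j+s_j)\equiv2\eta(m+1)$ modulo $2r$ and $\sum(a_j+b_j)\equiv0$ modulo $r$, then*
$$I_n(Z,Y|t,a;s,b)=\prod_{i,j}\Gamma(t_i+s_j,a_i+b_j)\;I_m\Bigl(Z+\sum t_j,\,Y+\sum a_j\,\Big|-t,-a;\,2\eta-s,-b\Bigr).$$

*Proof.* By meromorphic continuation we may take $Z$ real and all $\operatorname{Im}t_j$, $\operatorname{Im}s_j$ close to $\frac{m+1}{m+n+2}\operatorname{Im}\eta$. Both sides then have straight contours.

Take $I=\mathbb Z_r$, $g=1$, all degrees $1$, and arrows $i+1\to i$ and $i\to i+1$ with nomes $p$ and $q$. With $\Pi_{ij}=\delta_{j,i+1}$ we have $\mathcal C_1=(1-p\Pi)(1-q\Pi^{-1})$. Hence $\gamma([1,0],[\mathbf e(z),y])$ is the fraction in (3.9), and $\lambda_i=\lambda$.

Let $T=\sum[\mathbf e(-t_j),-a_j]$ and $S=\sum[\mathbf e(s_j),b_j]$, of dimensions $f$ and $f'$. The class of a vector $N$ modulo $C\mathbb Z^I$ is determined by $\operatorname{ht}N$ and $\sum iN_i$ modulo $r$. Thus $f-f'=C\beta$ for some $\beta\in\mathbb Z^I$. As $\beta$ varies, $\zeta=\operatorname{ht}\beta/r$ runs through a coset of $\mathbb Z$. Choose $N$ with $\operatorname{ht}N=n+1$ and $\sum iN_i\equiv Y$.

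It remains to match the exponential factors. The matrices $U=(U_{j-i})$, $V=(V_{j-i})$ and $D=\Pi-\Pi^{-1}$ satisfy
$$(CU)_{ij}=\delta_{ij}-1/r,\qquad CV=UD,\qquad Q(\nu,\nu')=\mathbf e\bigl(\nu'\cdot(\omega D-\eta C)\nu\bigr).$$
Let $\mathbf t$ and $\mathbf s$ be the vectors obtained by summing the $-t_j$ and the $s_j$ at each vertex. Put
$$\mathbf v=\mathbf s-\mathbf t-\eta(f+f')-\omega D\beta,\qquad k(N)=\mathbf e\bigl(N\cdot U(\eta N+\mathbf v)\bigr).$$
Since $U$ is symmetric and $V$ antisymmetric, the exponential factors in the integrand multiply to
$$\mathbf e(-\zeta Z)\,X^\beta k(\dim X),\qquad X=\sum[\mathbf e(z_i),y_i].\tag{3.10}$$
The balancing condition gives $\operatorname{ht}(2\eta N+\mathbf v)\in2r\mathbb Z$. Therefore
$$\frac{k(N_\nu)}{k(N)}=\mathbf e\bigl(\nu\cdot(2\eta N+\mathbf v)+\eta\,\nu\cdot C\nu\bigr)=\frac{c(\nu)}{c(0)}.$$
In particular $\Lambda=1$, and
$$\lambda\int_0^1\mathbf e(\zeta Z)\,I_n\,dZ=\frac{k(N)}{c(0)}\,\mathcal I .$$

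For the dual data, with $\mathcal H$ adding $2\eta$, we have $\tilde{\mathbf v}=-\mathbf v-2\eta f'$, whence $\tilde k(\tilde N)=k(N)/k(f')$. After substituting $(z_i,y_i)\mapsto(2\eta-z_i,-y_i)$, the same calculation gives
$$\lambda\int_0^1\mathbf e(\zeta Z)\,I_m\,dZ=\mathbf e\Bigl(\zeta\sum s_j\Bigr)\frac{k(N)}{k(f')\,\tilde c(0)}\,\tilde{\mathcal I},$$
where $I_m$ has the arguments in the statement. By (3.6), the first Fourier coefficient is the second multiplied by $\gamma(T,S)\,\mathbf e(-\zeta\sum s_j)S^\beta k(f')$. This equals $\prod\Gamma(t_i+s_j,a_i+b_j)$, by (3.10) at $X=S$. So the two sides have the same Fourier coefficients. ∎

Next take a Dynkin diagram of type $A$, $D$ or $E$, with Coxeter number $\mathfrak c$, all degrees $1$ and all $\mu_e=\mu$. Write $(\mathcal C_1^{-1})_{ij}=\sum_an_{ij}(a)\mu^a$ and $\vartheta(x;q)=(x;q)_\infty(q/x;q)_\infty$. The eigenvalues of $M$ have the form $2\cos(\pi k/\mathfrak c)$ with $0<k<\mathfrak c$. Hence $n_{ij}$ has period $2\mathfrak c$ and satisfies $n_{ij}(-a-2)=-n_{ij}(a)$, so that
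$$\gamma([1,i],[x,j])=\prod_{a=0}^{2\mathfrak c-1}\vartheta(\mu^ax;\mu^{2\mathfrak c})^{-n_{ij}(a)} .$$
Thus (3.6) relates two series of integrals of theta functions. The diagram with one vertex gives the following.

**Corollary 3.4.** *Let $\gamma(x)=\vartheta(hx;h^2)/\vartheta(x;h^2)$ and $\lambda=(h^2;h^2)_\infty^2/(h;h^2)_\infty^2$. For $t,s\in\mathbb C^F$ satisfying (3.1), put $w=\prod_js_j/t_j$ and*
$$J_n(t,s)=\frac{\lambda^n}{n!}\oint\frac{\prod_{a,j}\gamma(x_a/t_j)\gamma(s_j/x_a)}{\prod_{a\ne b}\gamma(x_a/x_b)}\prod_{a=1}^n\frac{dx_a}{2\pi ix_a},$$
*with $J_n=0$ for $n<0$. Then for every integer $N$,*
$$\sum_{\nu\in\mathbb Z}h^{\nu(\nu+N-F)}w^\nu J_{N+2\nu}(t,s)=\prod_{i,j}\gamma(s_j/t_i)\sum_{\nu\in\mathbb Z}h^{\nu(\nu+F-N)}w^{-\nu}J_{F-N+2\nu}(s,ht).$$

Finally, one vertex of degree $1$ with one loop of degree $2$ has $\rho=2$ and $Q(1,1)=-1$. It gives a single integral on each side.

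**Corollary 3.5.** *Let $h=\mu^2$, and let $\mathcal C_n=1+\mu^{2n}$ for odd $n$ and $\mathcal C_n=(1-\mu^n)^2$ for even $n$. If $\dim T=\dim S=F$ and $\prod_js_j/t_j=(-1)^{\beta+1}h^{F-N}$, then*
$$J_N^\beta(T,S)=\gamma(T,S)\,S^\beta\,J_{F-N}^{-\beta}(S,\mathcal HT).$$

### 3.3 Proof of Theorems 3.1 and 3.2

Consider vectors $A_n,B_n$ and matrices $L_n$, indexed like the power sums. Call them *admissible* if, for some $K$ and some $0<\chi<1$,
$$\|A_n\|,\|B_n\|,\|L_n\|\le K\chi^n,\qquad\operatorname{Re}v^\dagger L_nv\le\chi\|v\|^2\quad\text{for all } n\ge1 \text{ and all } v .$$
Set
$$F(E)=\exp\sum_{n\ge1}\frac1n\bigl(A_n^{\mathsf T}E_n+E_{-n}^{\mathsf T}B_n+E_{-n}^{\mathsf T}L_nE_n\bigr).$$
In the next two lemmas the $x$ contour is the unit circle.

**Lemma 3.6.** *There is a constant $K_1$ such that, for every sufficiently small $\epsilon>0$,*
$$\Bigl|\int_{\ell|m}E^\beta F(E)\Bigr|\le\exp\Bigl(\epsilon(\beta-\ell,m)+K_1\epsilon^2(\|\ell\|^2+\|m\|^2)+K_\epsilon(\|\ell\|+\|m\|)\Bigr).$$
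*The constants depend only on the degrees, on $K$ and $\chi$, and in the case of $K_\epsilon$ on $\epsilon$.*

*Proof.* Take $|y|=e^{-\epsilon}$. Let $\hat Y$ be the radial projection of $Y$ to the unit circle, and let $\hat E=X-\hat Y$. Then $|E^\beta|=e^{\epsilon(\beta,m)}$ and
$$-\log|R(X,Y)R(Y,X)|=-\epsilon(\ell,m)+2\sum_n\frac{e^{-n\epsilon}}n\operatorname{Re}X_n^\dagger\hat Y_n .$$
For $|\zeta|=1$ we have $|1-\zeta|\le e^{t/2}|1-e^{-t}\zeta|$. Apply this with $t=d_i\epsilon^2$ and restore the diagonal factors, to get
$$\log|\Delta(X)|\le\tfrac12\epsilon^2\|\ell\|^2+K_\epsilon\|\ell\|-\sum_n\frac{e^{-n\epsilon^2}}n\|X_n\|^2 .$$
The same holds for $\Delta(Y)=\Delta(\hat Y)$. The three sums over $n$ total at most $-\sum_ne^{-n\epsilon}\|\hat E_n\|^2/n$.

The linear terms in $\log F$ are $O(\|\ell\|+\|m\|)$. For the quadratic terms, note that $\|E_{\pm n}-\hat E_{\pm n}\|\le r_n:=n\epsilon e^{n\epsilon}\|m\|$. Put $\chi'=(1+\chi)/2$. For small $\epsilon$ we have $\min(\chi,K\chi^n)\le\chi'e^{-n\epsilon}$ for all $n$. Hence
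$$\begin{aligned}\operatorname{Re}E_{-n}^{\mathsf T}L_nE_n-e^{-n\epsilon}\|\hat E_n\|^2&\le-(1-\chi')e^{-n\epsilon}\|\hat E_n\|^2+K\chi^n(2r_n\|\hat E_n\|+r_n^2)\\&\le\Bigl(\frac{K^2\chi^{2n}e^{n\epsilon}}{1-\chi'}+K\chi^n\Bigr)r_n^2 .\end{aligned}$$
The sum of these bounds over $n$ is $O(\epsilon^2\|m\|^2)$. ∎

For admissible data write $\kappa_n=1-L_n$ and
$$\Omega=\prod_{n\ge1}\frac{\exp(A_n^{\mathsf T}\kappa_n^{-1}B_n/n)}{\det\kappa_n}\neq0 .$$
Let $F^*$ be obtained from $F$ by the replacement
$$(A_n^{\mathsf T},\,B_n,\,L_n)\mapsto(-A_n^{\mathsf T}\kappa_n^{-1},\ \kappa_n^{-1}B_n,\ 1-\kappa_n^{-1}).$$
The new data are admissible, with constants depending only on $K$ and $\chi$. Indeed $\|\kappa_n^{-1}\|\le(1-\chi)^{-1}$ and $\operatorname{Re}v^\dagger\kappa_n^{-1}v\ge(1-\chi)(1+K)^{-2}\|v\|^2$.

The next lemma extends the expansions of [2, 13], which correspond to one vertex, $u=1$ and $\beta=0$.

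**Lemma 3.7.** *For all $N,\beta\in\mathbb Z^I$ and $u\in\mathbb C^I$,*
$$\sum_k(1-u)^k\int_{N+k|k}E^\beta F(E)=\langle N,\beta\rangle\,\Omega\sum_mu^m\int_{m-\beta|m}E^{-N}F^*(E).\tag{3.11}$$

*Proof.* By Lemma 3.6, both series converge locally uniformly in $u$, and uniformly over data with given $K,\chi$. By truncation we may therefore assume that the data vanish for $n>n_0$. Both sides are then holomorphic on the convex domain where every $\kappa_n$ has positive definite Hermitian part.

*Reduction to $L=0$.* The function $F$ satisfies the heat equations
$$\frac{\partial F}{\partial(L_n)_{ij}}=n\,\frac{\partial^2F}{\partial(B_n)_i\,\partial(A_n)_j}.$$
So does $\Omega F^*$, since its $n$-th factor is
$$(\det\kappa_n)^{-1}\exp\frac1n\Bigl((A_n+E_{-n})^{\mathsf T}\kappa_n^{-1}(B_n-E_n)+E_{-n}^{\mathsf T}E_n\Bigr).$$
These equations determine the Taylor series in $L$ from the value at $L=0$. At $L=0$ the identity factorises over the vertices. After the substitution $x^{d_i}\mapsto x$, it suffices to treat one vertex of degree $1$, as an identity of power series in $A$ and $B$.

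*One vertex.* We use the Frenkel–Kac construction [7]. Let $[a_m,a_n]=2m\delta_{m+n,0}$. Take the direct sum of the Fock spaces with vacua $|c\rangle$, $c\in\mathbb Z$, where $a_0|c\rangle=c|c\rangle$, and let $\mathsf U$ shift $c$ by $2$. Together with the $a_n$, the modes of
$$\exp\Bigl(\pm\sum_{n>0}\frac{a_{-n}x^n}n\Bigr)\exp\Bigl(\mp\sum_{n>0}\frac{a_nx^{-n}}n\Bigr)\mathsf U^{\pm1}x^{1\pm a_0}$$
define an integrable level one representation of $\widehat{\mathfrak{sl}}_2$. In particular, their constant terms $\mathsf e$ (upper signs) and $\mathsf f$ (lower signs) are locally nilpotent and satisfy $[\mathsf e,\mathsf f]=a_0$. The operator $w=\exp(\mathsf e)\exp(-\mathsf f)\exp(\mathsf e)$ satisfies $wa_nw^{-1}=-a_n$.

Put $\langle c,A|=\langle c|\exp(\sum A_na_n/2n)$ and $|c,B\rangle=\exp(-\sum B_na_{-n}/2n)|c\rangle$. Normal ordering gives, for $N=\ell-m$,
$$\langle\beta+N,A|\,\frac{\mathsf e^\ell\,\mathsf f^m}{\ell!\,m!}\,|\beta-N,B\rangle=(-1)^{\binom N2+m}\,\Omega^{-1/2}\int_{\ell|m}E^\beta F(E).\tag{3.12}$$
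Here we used
$$\frac{\Delta(X)\Delta(Y)}{R(X,Y)R(Y,X)}=(-1)^{\binom{\ell+m}2}\frac{\prod_{a<b}(x_a-x_b)^2\prod_{a<b}(y_a-y_b)^2}{\prod_{a,b}(x_a-y_b)^2}\prod_ax_a^{1-N}\prod_by_b^{1+N}.$$

The vector $w|c\rangle$ is a multiple of $|-c\rangle$. For $c\ge0$ we have $\mathsf e|c\rangle=0$, so $w|c\rangle=(-\mathsf f)^c|c\rangle/c!$. For $c\le0$ we have similarly $w|c\rangle=\mathsf e^{-c}|c\rangle/(-c)!$. In both cases (3.12), with $A=B=0$ and $\beta=0$, gives $w|c\rangle=(-1)^{\binom{-c}2}|-c\rangle$. Consequently
$$\langle c,A|\,w=(-1)^{\binom c2}\langle-c,-A| .$$

Now take the matrix element of
$$\exp(\mathsf e)\exp((u-1)\mathsf f)=w\exp(-\mathsf e)\exp(u\mathsf f)$$
between $\langle\beta+N,A|$ and $|\beta-N,B\rangle$. Use (3.12) on the left. On the right use it with $(N,\beta,A)$ replaced by $(-\beta,-N,-A)$, which inverts $\Omega$. The result is (3.11), because
$$\tbinom N2+\tbinom{N+\beta}2+\tbinom{-\beta}2+\beta\equiv N\beta\pmod2 .\qquad∎$$

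*Proof of Theorem 3.2.* **Step 1: expansion.** Rescaling $T$, $S$ and the contours by $a>0$ multiplies both sides of (3.11) by $a^{(N,\beta)}$. So Lemma 3.7 applies to the integrals $J$ on their own contours, with $L_n=1-\kappa_n$ and
$$A_n^{\mathsf T}=(T_{-n}^{\mathsf T}-S_{-n}^{\mathsf T}\mathcal H_n)\mathcal C_n^{-1},\qquad B_n=\mathcal C_n^{-1}(S_n-\mathcal H_nT_n).$$
After rescaling to the unit circle, these data are admissible by (3.1) and Lemma 2.1(ii). Hence $P_\nu$ is entire, and
$$[u^m]P_\nu=\langle N_\nu,\beta_\nu\rangle\,\Omega\int_{\ell|m}E^{-N_\nu}F^*(E),\qquad\ell=m-\beta_\nu.\tag{3.13}$$

Put $K_n=\mathcal C_n^{-1}(1-\mathcal H_n)^{-1}$. Then $\log(\Omega/\tilde\Omega)$ is the sum over $n$ of $1/n$ times
$$\begin{aligned}&(T_{-n}^{\mathsf T}-S_{-n}^{\mathsf T}\mathcal H_n)K_n(S_n-\mathcal H_nT_n)-(S_{-n}-T_{-n})^{\mathsf T}K_n\mathcal H_n(T_n-S_n)\\&\qquad=T_{-n}^{\mathsf T}\mathcal C_n^{-1}S_n-S_{-n}^{\mathsf T}\mathcal H_n\mathcal C_n^{-1}T_n .\end{aligned}$$
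Thus $\Omega=\gamma(T,S)\,\tilde\Omega$.

**Step 2: shift of contours.** Since $\kappa^{-1}=\sum_{a\ge0}\mathcal H^a\mathcal C$, the full integrand in (3.13) is
$$X^{-N_\nu}Y^{N_\nu}\,\frac{\theta(T,X)\,\theta(Y,S)}{\theta(X,S)\,\theta(T,Y)}\;\frac{\Xi(X)\,\Xi(Y)}{\theta(X,\mathcal CY)},\tag{3.14}$$
where $\Xi(X)=\Delta(X)(X|1-\kappa^{-1}|X)$. The function $\Xi$ is invariant under rescaling and under $\mathcal H$. Moreover
$$\frac1{\theta(X,\mathcal CY)}=\frac{\theta(X,\mathcal MY)}{\theta(X,Y)\theta(Y,X)},$$
so the arrows produce no poles between $X$ and $Y$. By Cauchy's theorem, the integral over $|x|=R_1$, $|y|=R_2$ is constant on the connected region
$$\max|s|<R_1<\min|s/h|,\qquad\max|ht|<R_2<\min|t|,\qquad|h|R_1<R_2<R_1 .$$
This region contains the original contours. It also contains those with $\max|ht|<|h|R_1<R_2<\min|s|$. On the latter,
$$X'=Y,\qquad Y'=\mathcal HX$$
run over the contours for the dual version of (3.13).

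**Step 3: comparison.** Take $m=\beta-g\nu-\nu'$, so that $\ell=-\nu-\nu'$, and write $N'=\tilde N_{\nu'}$. Then $(X',Y')$ has dimension $(m,g\ell)$, and $g\ell-m=\tilde\beta_{\nu'}$. These are the dimensions that occur in the formula for $[u^{g\ell}]\tilde P_{\nu'}$. In particular, both sides of (3.7) vanish unless $\ell,m\ge0$.

By (2.2), the dual integrand at $(X',Y')$ is
$$Y^{-N'}(\mathcal HX)^{N'}\,\frac{\theta(S,Y)\,\theta(X,T)}{\theta(T,Y)\,\theta(X,S)}\;\frac{\Xi(X)\,\Xi(Y)}{\theta(\mathcal CX,Y)} .$$
Again by (2.2), the ratio of (3.14) to this expression is the monomial
$$X^{-N_\nu}Y^{N_\nu+N'}(\mathcal HX)^{-N'}\langle T,X\rangle\langle Y,S\rangle\langle\mathcal CX,Y\rangle .$$
Its exponent in $Y$ is $N_\nu+N'-\dim S+C\ell=0$. Its exponent in $X$ is
$$\dim T-N_\nu-g^{-1}(N'+Cm)=g^{-1}\bigl(g\dim T-\dim S+(1-g)N-C\beta\bigr),$$
which vanishes by (3.2). So the ratio is constant. Setting all variables equal to $1$, we find its value
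$$h^{-(N',g\ell)}\langle T,\ell\rangle\langle m,S\rangle\,Q(\ell,m).\tag{3.15}$$

Applying (2.3) to the pairs $(\nu,\nu')$ and $(\nu',\nu')$ gives
$$Q(\ell,m)=h^{(g\ell,C\nu')}\,\frac{Q(\nu',-\beta-g\nu')}{Q(\nu,\beta-g\nu)} .$$
Comparison with (3.3) and (3.4) now shows that (3.15) equals
$$\langle\beta,S\rangle\,\frac{\tilde c(\nu')}{c(\nu)}\,\langle N_\nu,\beta_\nu\rangle\langle\tilde N_{\nu'},\tilde\beta_{\nu'}\rangle .$$
The last two factors are signs, and they cancel those in (3.13) and its dual. Together with Step 1, this proves (3.7).

**Step 4: summation.** Let $\rho\le2$. Then $\log|\xi^{-\operatorname{ht}\nu}c(\nu)|$ is $-q(\nu)$ plus an affine function of $\nu$, where
$$q(\nu)=\log|Q(\nu,g\nu)|=\|\nu\|^2\log|h|^{-1}-\sum_{e:j\to i}d_e\,\nu_i\nu_j\log|\mu_{\bar e}|^{-1}.$$
If $\rho=2$, then $q(\delta)=0$ by (2.3). By Lemma 2.1(i), $q$ is therefore a positive definite form on $\mathcal L$ in both cases. Hence $\|N_\nu\|^2$ and $\|\beta_\nu\|^2$ are $O(1+q(\nu))$.

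Apply Lemma 3.6 to (3.13). The rescaling exponent $(N_\nu,\beta_\nu)$ is affine in $\nu$, because $(C\nu,(1-g)\nu)=0$. Also
$$-\epsilon(N_\nu+\ell,m)\le-\tfrac\epsilon2\|m\|^2+\tfrac\epsilon2\|N_\nu-\beta_\nu\|^2 .$$
For a sufficiently small fixed $\epsilon$ we obtain
$$\bigl|\xi^{-\operatorname{ht}\nu}c(\nu)\,[u^m]P_\nu\bigr|\le\mathrm{const}\cdot\exp\bigl(-\tfrac\epsilon4\|m\|^2-\tfrac12q(\nu)\bigr).$$
Multiply (3.7) by
$$\xi^{-\operatorname{ht}\nu}u^{\operatorname{ht}m}=u^{\operatorname{ht}\beta}\,\xi^{\operatorname{ht}\nu'}(\xi u)^{\operatorname{ht}\ell},$$
and sum over all pairs $(\nu,\nu')$, taken modulo $(\delta,-\delta)$ if $\rho=2$. The double series converges absolutely. Summing first over $\nu'$ gives the left side of (3.8), and summing first over $\nu$ gives the right side. ∎

*Proof of Theorem 3.1.* Formula (3.6) and its convergence are the case $\xi=u=1$ of (3.8).

Let $\rho>2$ and $\beta=0$. Since $C\delta=(2-\rho)\delta$, there is a positive $g$-invariant vector $\nu_0\in\mathbb Z^I$ such that every entry of $C\nu_0$ is negative. Take $\nu=-t\nu_0$ with $t\to+\infty$. Then $\beta_\nu=0$, and every entry of $N_\nu$ tends to $+\infty$.

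By Lemma 3.6, the sum of the terms (3.13) with $m\neq0$ tends to zero. Hence $J^0_{N_\nu}\to\Omega\ne0$. On the other hand, (2.3) gives $q(\nu_0)=\frac12(\nu_0,C\nu_0)\log|h|^{-1}<0$, so $|c(\nu)|\to\infty$. ∎

## 4 Application to supersymmetric gauge theories

Let $G\subset\mathrm U(2)$ be any finite subgroup, with defining representation $V$ and irreducible representations $V_i$. It need not act freely on $S^3$. Draw one arrow $j\to i$ for each copy of $V_i$ in $V\otimes V_j$, and put $V_{gj}=\det V\otimes V_j$. Since $V^*\otimes\det V\cong V$, this is a translation quiver with all degrees $1$. It has $\rho=2$ and $\delta_i=\dim V_i$.

Take all $\mu_e=\mu$. (If $G$ is diagonal, two nomes $p,q$ may be kept.) The Koszul complex gives
$$(\mathcal C_1^{-1})_{ij}=\sum_{a\ge0}\mu^a\dim\operatorname{Hom}_G(V_i,\operatorname{Sym}^aV\otimes V_j).$$
So (2.1) is the $G$-projected index of a chiral multiplet. A vector $N\ge0$ is a representation of $G$ of dimension $N_c=(\delta,N)$, that is, a flat $\mathrm U(N_c)$ connection on the orbifold $S^3/G$. The vectors $\dim T$ and $\dim S$ are flavour holonomies, and by (3.2) they have the same rank $N_f=(\delta,\dim S)$.

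All terms on the left of (3.6) have rank $N_c$, and all terms on the right have rank $N_f-N_c$. The factor $\gamma(T,S)$ is the contribution of the mesons. Theorem 3.1 is thus a Seiberg duality identity on $S^1\times S^3/G$, with the weights $c(\nu)$ in the role of Casimir factors. For $\mathbb Z_r\subset\mathrm{SU}(2)$, the proof of Corollary 3.3 shows that they agree with the weights of the lens index. For other $G$ we have not derived them from localisation.

## References

[1] F. Benini, T. Nishioka, M. Yamazaki, 4d index to 3d index and 2d TQFT, *Phys. Rev. D* **86** (2012), 065015.

[2] A. Borodin, A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, *Integral Equations Operator Theory* **37** (2000), 386–396.

[3] K. Budzik, Supergroup invariants and the brane/negative brane expansion, arXiv:2509.20451.

[4] Ş. Çetin, I. Gahramanov, D. Sağlam, An elliptic beta integral on $L(r,-1)\times S^1$ and its applications, arXiv:2612.10671.

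[5] F.A. Dolan, H. Osborn, Applications of the superconformal index for protected operators and $q$-hypergeometric identities to $\mathcal N=1$ dual theories, *Nuclear Phys. B* **818** (2009), 137–178.

[6] D.S. Eniceicu, Comments on the giant-graviton expansion of the superconformal index, arXiv:2302.04887.

[7] I.B. Frenkel, V.G. Kac, Basic representations of affine Lie algebras and dual resonance models, *Invent. Math.* **62** (1980), 23–66.

[8] J.S. Geronimo, K.M. Case, Scattering theory and polynomials orthogonal on the unit circle, *J. Math. Phys.* **20** (1979), 299–310.

[9] A.P. Kels, New solutions of the star-triangle relation with discrete and continuous spin variables, *J. Phys. A* **48** (2015), 435201.

[10] A.P. Kels, M. Yamazaki, Elliptic hypergeometric sum/integral transformations and supersymmetric lens index, *SIGMA* **14** (2018), 013, arXiv:1704.03159.

[11] A.P. Kels, M. Yamazaki, Elliptic hypergeometric sum/integrals for orthogonal groups and Seiberg duality on the lens space, arXiv:2611.13803.

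[12] T. Kimura, V. Pestun, Quiver W-algebras, *Lett. Math. Phys.* **108** (2018), 1351–1381.

[13] S. Murthy, Unitary matrix models, free fermion ensembles, and the giant graviton expansion, arXiv:2202.06897.

[14] E.M. Rains, Transformations of elliptic hypergeometric integrals, *Ann. of Math.* **171** (2010), 169–243.

[15] C. Riedtmann, Algebren, Darstellungsköcher, Überlagerungen und zurück, *Comment. Math. Helv.* **55** (1980), 199–224.

[16] V.P. Spiridonov, On the elliptic beta function, *Russian Math. Surveys* **56** (2001), 185–186.

[17] V.P. Spiridonov, Rarefied elliptic hypergeometric functions, *Adv. Math.* **331** (2018), 830–873.
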